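\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{rthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Bounding the rank of Faber's pairing on the tautological ring
  by a mock theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Faber's formula for the top intersections of kappa classes defines a
  pairing on the tautological ring of $M_g$. Liu and Xu conjectured
  that its total rank is bounded below by the coefficient of
  $q^{g - 2}$ in Ramanujan's mock theta function $\omega(q)$. We prove
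  this for every genus by exhibiting that many independent classes,
  indexed by partitions of large Dyson rank. The bound determines the
  rank in each degree up to a factor of $2$. We also show that certain
  minors of the pairing are products of linear factors in $g$.
\end{abstract}

\section{Introduction}

The tautological ring $R^*(M_g)$ of the moduli space of smooth curves
of genus $g \ge 2$ is the subring of the rational Chow ring generated
by the classes $\kappa_1, \kappa_2, \dotsc$. By the work of Looijenga
\cite{Lo95} and Faber \cite{Fa99} it vanishes above degree $g - 2$ and
is one-dimensional in that degree. Multiplication therefore gives
\emph{Faber's pairing}
\begin{equation*}
  R^k(M_g) \times R^{g - 2 - k}(M_g) \to R^{g - 2}(M_g) \cong \QQ.
\end{equation*}
We write $b_g^k$ for its rank and $b_g = \sum_k b_g^k$ for the total
rank. The $b_g^k$ are the Betti numbers of the \emph{Gorenstein
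  quotient}, the quotient of $R^*(M_g)$ by the kernel of the pairing.

Faber conjectured that the pairing is perfect, and verified this for
$g \le 23$. Pixton \cite{Pi26} has recently shown that it fails for
$g = 25$. Results on the size of $R^*(M_g)$, such as the absence of
relations in degrees up to $g/3$ \cite{Bo12}, thus do not by
themselves give lower bounds for the $b_g^k$.

The entries of the pairing are known. A closed formula was proposed in
\cite{Fa99} and proven by Getzler-Pandharipande \cite{GePa98} and
Givental \cite{Gi01}, with later proofs in \cite{LiXu09a} and
\cite{BuSh11}. Reading off the rank from this formula has turned out
to be difficult. Faber expected that $b_g^k$ is the number $p(k)$ of
partitions of $k$ whenever $3k \le g$. More generally, Faber and
Zagier guessed that for $2k \le g - 2$ the difference $p(k) - b_g^k$
counts the partitions of $3k - g - 1$ with no part among
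$5, 8, 11, \dotsc$ (see \cite{Fa99, Be20}). The relations behind this
guess were proven in \cite{PaPi13}, but relations can only bound the
rank from above.

Liu and Xu \cite[Section~7]{LiXu09b} compared computed values of $b_g$
with the coefficients of Ramanujan's third order mock theta function
\begin{equation*}
  \sum_{n \ge 0} \omega(n) q^n
  = \sum_{n \ge 0} \frac{q^{2n^2 + 2n}}{\prod_{j = 0}^n (1 - q^{2j + 1})^2}
  = 1 + 2q + 3q^2 + 4q^3 + 6q^4 + 8q^5 + \dotsb.
\end{equation*}
They found that $b_g = \omega(g - 2)$ for $g \le 17$, while
$b_{18} = \omega(16) + 1$, and proposed the following.

\begin{conj}[Liu-Xu]
  For all $g \ge 2$ we have $b_g \ge \omega(g - 2)$.
\end{conj}

\medskip

In this article we prove the conjecture by attaching a tautological
class to each of the objects counted by $\omega(g - 2)$.

\begin{rthm}[rough version]
  The push-forwards of $\psi$-monomials indexed by the partitions of
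  $d$ of Dyson rank greater than $2d - g$ are linearly independent in
  the Gorenstein quotient.
\end{rthm}
\begin{rthm}[rough version]
  We have $\omega(g - 2) \le b_g \le 2\omega(g - 2)$. Up to the middle
  degree, $b_g^k$ is at least $p(k)/2$ and at least
  $p(k) - p(3k - g - 1)$.
\end{rthm}
In particular the pairing has maximal rank for $3k \le g$, and
$b_g^k/p(k)$ tends to $1$ whenever $(g - 2k)/\sqrt g \to \infty$.

For the proof we let the exponents of the $\psi$-classes become
complex variables. The pairing of a kappa polynomial with
$\psi$-monomials then turns into a sequence of symmetric rational
functions, whose possible poles are limited by the degree of the
polynomial. Vanishing intersection numbers are zeros of these
functions. Each hyperplane of zeros can be divided out at the cost of
a hyperplane of poles, and we count what is left when the poles are
used up. The genus may also be a complex number in this argument,
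which gives a factorization of certain minors of the pairing
(Theorem~\ref{thm:det}). Factorizations of this kind were observed in
small degree by Faber \cite{Fa99}.

We do not prove the formula of Faber and Zagier, and our bound is not
always sharp. We also leave open whether the ratio
$b_g/\omega(g - 2)$ converges. We only show that its limit points lie
between $1$ and $4/\pi$.

\medskip

Section~\ref{sec:pairing} recalls Faber's formula and contains the
precise statements of the theorems. In Section~\ref{sec:rational} we
solve an interpolation problem for symmetric rational functions on a
hyperplane. This is applied in Section~\ref{sec:indep} to prove
Theorems~\ref{thm:indep} and \ref{thm:det}, and
Theorem~\ref{thm:bound} is deduced in Section~\ref{sec:bounds}.
Section~\ref{sec:sharp} explains where the method loses information.
The two facts about partitions that we need are known, and their short
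proofs are recalled in Appendix~\ref{sec:partitions}.

\section{Faber's pairing} \label{sec:pairing}

\subsection{Definitions}

A partition $\mu = (\mu_1 \ge \dotsb \ge \mu_n > 0)$ has size $|\mu|$,
length $\ell(\mu) = n$ and \emph{Dyson rank} \cite{Dy44}
\begin{equation*}
  \rk(\mu) = \mu_1 - \ell(\mu).
\end{equation*}
For the empty partition we set $\mu_1 = 0$, and we set $p(n) = 0$ for
$n < 0$. We write $(a)_j = a(a + 1) \dotsm (a + j - 1)$ and
$a^{\underline j} = a(a - 1) \dotsm (a - j + 1)$.

Let $\Lambda = \QQ[\kappa_1, \kappa_2, \dotsc]$ be the polynomial ring
with $\deg \kappa_j = j$, and let $\Lambda_k$ be its part of degree
$k$.
\begin{defi}
  For a partition $\mu$ of length $n$, let
  \begin{equation*}
    K_\mu = \sum_{\sigma \in S_n} \ \prod_{c \text{ cycle of } \sigma}
    \kappa_{\sum_{i \in c} \mu_i} \in \Lambda_{|\mu|}.
  \end{equation*}
\end{defi}
The $K_\mu$ form a basis of $\Lambda$. The class of $K_\mu$ in
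$R^*(M_g)$ is the restriction of the push-forward of
$\psi_1^{\mu_1 + 1} \dotsm \psi_n^{\mu_n + 1}$ along
$\Mbar_{g, n} \to \Mbar_g$.

Our only geometric input is the following. The group $R^{g - 2}(M_g)$
is one-dimensional and generated by $\kappa_{g - 2}$
\cite{Lo95, Fa99}, and for each partition $\mu$ of $g - 2$ of length
$n$ we have \cite{GePa98, Gi01, LiXu09a, BuSh11}
\begin{equation} \label{eq:faber}
  K_\mu = \frac{(2g - 3 + n)! \, (2g - 1)!!}
  {(2g - 1)! \prod_{i = 1}^n (2\mu_i + 1)!!} \, \kappa_{g - 2}
  \qquad \text{in } R^{g - 2}(M_g).
\end{equation}
Define a linear form $\varphi$ on $\Lambda$ by
\begin{equation} \label{eq:phi}
  \varphi(K_\mu) = (2g - 2)_{\ell(\mu)} \prod_i \frac 1{(3/2)_{\mu_i}}.
\end{equation}
Since $(3/2)_j = 2^{-j}(2j + 1)!!$, the restriction of $\varphi$ to
$\Lambda_{g - 2}$ is a nonzero multiple of the evaluation
\eqref{eq:faber}. So $b_g^k$ is the rank of the bilinear form
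\begin{equation*}
  \Lambda_k \times \Lambda_{g - 2 - k} \to \QQ, \qquad (P, Q) \mapsto \varphi(PQ).
\end{equation*}

\subsection{Classes from partitions of large rank}

For $d, k \ge 0$, let $D(d, k)$ be the number of partitions $\mu$ of
$d$ with $\rk(\mu) \ge d - k - 1$. We can now give the precise
statements.

\begin{thm} \label{thm:indep}
  Let $g \ge 2$ and $d + k = g - 2$ with $d, k \ge 0$. The linear
  forms $P \mapsto \varphi(PK_\mu)$ on $\Lambda_k$, for
  \begin{equation*}
    |\mu| = d, \qquad \rk(\mu) \ge d - k - 1 = 2d - g + 1,
  \end{equation*}
  are linearly independent. In particular
  $b_g^d = b_g^k \ge D(d, k)$.
\end{thm}

\begin{thm} \label{thm:bound}
  For all $g \ge 2$ we have
  \begin{equation*}
    \omega(g - 2) \le b_g \le 2\omega(g - 2),
  \end{equation*}
  and $\limsup_{g \to \infty} b_g/\omega(g - 2) \le 4/\pi$. If
  $0 \le k \le g - 2$ and $2k < g$, then
  \begin{equation*}
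    \max\left(\frac{p(k)}2, \ p(k) - p(3k - g - 1)\right) \le b_g^k \le p(k).
  \end{equation*}
\end{thm}

It will be convenient to describe the partitions of
Theorem~\ref{thm:indep} by removing their largest part. Let
\begin{equation*}
  \mathcal P_k = \{\nu \text{ a partition} : |\nu| + \ell(\nu) \le k\}.
\end{equation*}
Increasing each part by one and filling up with parts equal to $1$
gives a bijection from $\mathcal P_k$ to the partitions of $k$, so
$|\mathcal P_k| = p(k)$. For $d \ge 1$ the partitions in
Theorem~\ref{thm:indep} are exactly
\begin{equation} \label{eq:munu}
  \mu(\nu) = (d - |\nu|, \nu_1, \nu_2, \dotsc), \qquad
  \nu \in \mathcal P_k, \quad d \ge |\nu| + \nu_1.
\end{equation}

Fix $k \ge 2$. If $g \ge 3k$, then $d \ge 2k - 2$, and the inequality
in \eqref{eq:munu} holds for every $\nu \in \mathcal P_k$. We obtain a
square matrix
\begin{equation*}
  A_k(g) = \left(\frac{\varphi(K_\lambda K_{\mu(\nu)})}{\varphi(K_{\mu(\nu)})}
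  \right)_{|\lambda| = k, \ \nu \in \mathcal P_k}.
\end{equation*}

\begin{thm} \label{thm:det}
  The determinant of $A_k(g)$ is a nonzero rational function of $g$.
  All its zeros and poles in $\CC$ lie in $\frac 12 \ZZ$ and are
  smaller than $3k$.
\end{thm}

\subsection{First examples}

\begin{ex}
  For $g = 9$ the classes of Theorem~\ref{thm:indep} are all $K_\mu$
  with $|\mu| \le 3$, together with
  \begin{equation*}
    K_{(4)}, \ K_{(3, 1)}, \ K_{(2, 2)}, \qquad K_{(5)}, \ K_{(4, 1)},
    \qquad K_{(6)}, \qquad K_{(7)}.
  \end{equation*}
  Their numbers $1, 1, 2, 3, 3, 2, 1, 1$ in the different degrees add
  up to $\omega(7) = 14$. These are the Betti numbers of $R^*(M_9)$
  found in \cite{Fa99}, so the classes form a basis.
\end{ex}

\begin{ex}
  For $k = 2$ a direct computation gives
  \begin{equation*}
    \det A_2(g) = \pm \frac{4096}{4725} \,
    \frac{g(g + 1)(2g + 1)(g - 3)(g - 4)(g - 5)}{(2g - 3)(2g - 5)^2(2g - 7)}.
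  \end{equation*}
  The largest zero accounts for the relation
  $5\kappa_1^2 = 72\kappa_2$ on $M_5$.
\end{ex}

\section{Rational functions on a hyperplane} \label{sec:rational}

In this section we work over $\CC$. For $r \ge 1$ and $s \in \CC$ we
consider rational functions on
\begin{equation*}
  H(r, s) = \{(a_1, \dotsc, a_r) \in \CC^r : a_1 + \dotsb + a_r = s\},
\end{equation*}
which is a point when $r = 1$. For $t \in \CC$ we write $a + t$ for
$(a_1 + t, \dotsc, a_r + t)$.

\subsection{Simple fractions}

Let $\Pi \subset \CC$ be a set such that
\begin{equation} \label{eq:generic}
  s \text{ is not a sum of $r$ elements of } \Pi,
\end{equation}
where repetitions are allowed. A \emph{simple fraction} with poles in
$\Pi$ is a function
\begin{equation*}
  \prod_{i \in S} \frac 1{a_i - c_i}, \qquad
  S \subsetneq \{1, \dotsc, r\}, \quad c_i \in \Pi,
\end{equation*}
on $H(r, s)$. We label it by the pair $(S, c)$, and say that
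$(S', c')$ \emph{extends} $(S, c)$ if $S \subseteq S'$ and
$c'|_S = c$. A product with all $r$ factors is a combination of simple
fractions, since on $H(r, s)$
\begin{equation} \label{eq:reduce}
  \prod_{i = 1}^r \frac 1{a_i - c_i}
  = \frac 1{s - \sum_i c_i} \sum_{j = 1}^r \prod_{i \neq j} \frac 1{a_i - c_i}.
\end{equation}
The \emph{terms} of a linear combination of simple fractions are those
with nonzero coefficient.

\begin{lem} \label{lem:fractions}
  Assume \eqref{eq:generic}, and let $f$ be a linear combination of
  simple fractions.
  \begin{enumerate}
  \item If no term of $f$ properly extends $(S, c)$, then the
    restriction of $f \prod_{i \in S} (a_i - c_i)$ to the affine space
    $L = \{a_i = c_i \text{ for } i \in S\}$ is defined, and is equal
    to the coefficient of $(S, c)$.
  \item The simple fractions are linearly independent.
  \item If a term of $f$ contains the factor $1/(a_i - c)$, then $f$
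    has a pole along $a_i = c$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $j \notin S$ and $c \in \Pi$, the function $a_j - c$ is not
  identically zero on $L$. Indeed, if $|S| < r - 1$ it is not constant
  on $L$, and if $|S| = r - 1$ this is \eqref{eq:generic}. Hence each
  simple fraction can be restricted to $L$ after multiplication by
  $\prod_{i \in S} (a_i - c_i)$, and the result is zero unless the
  fraction extends $(S, c)$. This proves (1). Applying (1) to a
  maximal term gives (2).

  For (3), the restriction of $(a_i - c)f$ to $a_i = c$ is a
  nontrivial combination of simple fractions on $H(r - 1, s - c)$.
  Condition \eqref{eq:generic} holds for $(r - 1, s - c)$, so this
  combination is nonzero by (2).
\end{proof}

For $\Pi = \ZZ_{\le 0}$, condition \eqref{eq:generic} says that
$s \notin \ZZ_{\le 0}$. In this case we give the fraction
$\prod_{i \in S} (a_i + n_i)^{-1}$ the \emph{weight}
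$\sum_{i \in S} (n_i + 1)$.

\begin{defi}
  For $e \in \ZZ$ and $s \notin \ZZ_{\le 0}$, let $F_r(e, s)$ be the
  space of $S_r$-invariant functions on $H(r, s)$ which are linear
  combinations of simple fractions with poles in $\ZZ_{\le 0}$ and of
  weight at most $e$.
\end{defi}

By Lemma~\ref{lem:fractions}, the orbit sums of simple fractions form
a basis of $F_r(e, s)$. Recording the numbers $n_i + 1$, we find
\begin{equation} \label{eq:dim}
  \dim F_r(e, s) = |T_r(e)|, \qquad
  T_r(e) = \{\nu_1 \ge \dotsb \ge \nu_{r - 1} \ge 0 : |\nu| \le e\},
\end{equation}
where the $\nu_i$ are integers. For $e < 0$ the space is zero. For
$e \ge 0$ it contains the constants, and $T_1(e)$ consists of the
empty sequence.

Formula \eqref{eq:reduce} does not increase weights. This has two
consequences.
\begin{description}
\item[Membership] Every symmetric linear combination of the products
  $\prod_{i = 1}^r 1/(a_i)_{j_i}$ with $\sum j_i \le e$ restricts to
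  an element of $F_r(e, s)$. Indeed, for $j \ge 1$ the function
  $1/(a)_j$ is a combination of the $1/(a + n)$ with $0 \le n < j$.
\item[Restriction] If $r \ge 2$ and neither $x$ nor $s - x$ lies in
  $\ZZ_{\le 0}$, then setting $a_r = x$ defines a map
  $F_r(e, s) \to F_{r - 1}(e, s - x)$.
\end{description}

\subsection{Division}

We next describe the kernel of the restriction map. Call $d \in \CC$
\emph{regular} if $d$ is a positive real number or $2d \notin \ZZ$.

\begin{lem} \label{lem:division}
  Let $r \ge 2$, $x \in \frac 12 + \ZZ_{\ge 0}$ and $s = rx + d$ with
  $d$ regular. If $f \in F_r(e, s)$ vanishes on $a_r = x$, then
  \begin{equation*}
    f(a) = h(a + 1) \prod_{i = 1}^r \frac{a_i - x}{a_i}
    \qquad \text{with } h \in F_r(e - r + 1, s + r).
  \end{equation*}
\end{lem}
\begin{proof}
  Let $\Pi = \ZZ_{\le 0} \cup \{x\}$. A sum of $r$ elements of $\Pi$
  lies in $\frac 12 \ZZ$ and is at most $rx$, so \eqref{eq:generic}
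  holds. Consider the symmetric function
  \begin{equation*}
    u = f \prod_{i = 1}^r \frac{a_i}{a_i - x}.
  \end{equation*}
  For $n \ge 0$, the functions $a/(a - x)$ and $a/((a - x)(a + n))$ of
  one variable are combinations of $1$, $1/(a - x)$ and, if $n \ge 1$,
  of $1/(a + n)$. Together with \eqref{eq:reduce}, this shows that $u$
  is a combination of simple fractions with poles in
  $\Pi \setminus \{0\}$.

  By symmetry $f$ vanishes on each of the hyperplanes $a_i = x$, and
  these are distinct since $d \neq 0$. So $u$ has no pole along them.
  By Lemma~\ref{lem:fractions}~(3), all terms of $u$ are therefore of
  the form
  \begin{equation*}
    \prod_{i \in S} \frac 1{a_i + n_i}, \qquad n_i \ge 1.
  \end{equation*}
  In the variables $a + 1$, such a term has weight
  $\sum_{i \in S} n_i$. It remains to show that this sum is at most
  $e - r + 1$, and it is enough to do so for a maximal term.

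  Choose $j \notin S$, and set $n_i = 0$ for
  $i \notin S \cup \{j\}$. Let $q \in H(r, s)$ be the point with
  $a_i = -n_i$ for all $i \neq j$. By \eqref{eq:generic}, its $j$-th
  coordinate is not in $\Pi$. We have
  \begin{equation*}
    f \prod_{i \neq j} (a_i + n_i)
    = \Bigl(u \prod_{i \in S} (a_i + n_i)\Bigr)
    \prod_{i \in S \cup \{j\}} \frac{a_i - x}{a_i}
    \prod_{i \notin S \cup \{j\}} (a_i - x).
  \end{equation*}
  Since no term of $u$ contains a factor $1/a_i$, the expression in
  large parentheses is regular at $q$. Its value there is the
  coefficient of our maximal term. The other factors on the right are
  finite and nonzero at $q$. By Lemma~\ref{lem:fractions}~(1), the
  fraction $\prod_{i \neq j} (a_i + n_i)^{-1}$ is thus a term of
  $f$. Its weight is $\sum_{i \in S} n_i + r - 1$, and this is at most
  $e$.
\end{proof}

\subsection{Interpolation}

Given $d \in \CC$, we call a weakly decreasing sequence $\nu$ of
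nonnegative integers \emph{$d$-admissible} if either $2d \notin \ZZ$,
or $2d \in \ZZ$ and
\begin{equation*}
  d \ge |\nu| + \nu_1.
\end{equation*}
For $\nu \in T_r(e)$ and $x \in \frac 12 + \ZZ_{\ge 0}$, define the
point
\begin{equation*}
  q(\nu, d, x) = (x + d - |\nu|, \ x + \nu_1, \dotsc, x + \nu_{r - 1})
  \in H(r, rx + d).
\end{equation*}
If $\nu$ is $d$-admissible, no coordinate of this point lies in
$\ZZ_{\le 0}$.

We will use the following observation twice. Let $r \ge 2$, assume
$\nu_{r - 1} \ge 1$, and let $\nu^-$ be obtained by subtracting $1$
from each of the $r - 1$ entries of $\nu$. Then
$|\nu^-| + \nu^-_1 = |\nu| + \nu_1 - r$. Hence $\nu$ is $d$-admissible
if and only if $\nu^-$ is $(d - r)$-admissible, and
\begin{equation} \label{eq:shift}
  q(\nu, d, x) = q(\nu^-, d - r, x + 1).
\end{equation}
In the admissible case, each coordinate of this point is either at
least $x + 1$ or not in $\frac 12 \ZZ$.

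The next proof treats separately the points on and off a hyperplane,
as in the m\'ethode d'Horace for polynomial interpolation \cite{Hi85}.

\begin{prop} \label{prop:interpolation}
  Let $r \ge 1$, $x \in \frac 12 + \ZZ_{\ge 0}$ and $d \in \CC$, with
  $s = rx + d \notin \ZZ_{\le 0}$. Let
  $V_r(e, d, x) \subseteq F_r(e, s)$ be the subspace of functions
  vanishing at $q(\nu, d, x)$ for all $d$-admissible $\nu \in T_r(e)$.
  Then $\dim V_r(e, d, x)$ is at most the number of $\nu \in T_r(e)$
  which are not $d$-admissible.
\end{prop}
\begin{proof}
  For $e < 0$ there is nothing to show. For $e \ge 0$ we use induction
  on $r + e$.

  If $r = 1$ or if $d$ is not regular, then at most one element of
  $T_r(e)$ is admissible, namely the one with $|\nu| = 0$. Since
  $F_r(e, s)$ contains the constants, vanishing at one point is a
  nontrivial condition, and the claim follows from \eqref{eq:dim}.

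  Now let $r \ge 2$ and $d$ be regular. The elements of $T_r(e)$ with
  $\nu_{r - 1} = 0$ correspond to the elements of $T_{r - 1}(e)$, with
  the same admissibility, and their points lie on $a_r = x$.
  Restriction therefore gives a map
  \begin{equation*}
    V_r(e, d, x) \to V_{r - 1}(e, d, x).
  \end{equation*}
  Let $f$ be in its kernel, and let $h$ be the function given by
  Lemma~\ref{lem:division}. The map $\nu \mapsto \nu^-$ identifies the
  remaining elements of $T_r(e)$ with $T_r(e - r + 1)$. If such a
  $\nu$ is admissible, the product $\prod (a_i - x)/a_i$ is finite and
  nonzero at $q(\nu, d, x)$. By \eqref{eq:shift}, the function $h$
  then vanishes at
  \begin{equation*}
    q(\nu, d, x) + 1 = q(\nu^-, d - r, x + 2).
  \end{equation*}
  So $f \mapsto h$ embeds the kernel into
  $V_r(e - r + 1, d - r, x + 2)$, and
  \begin{equation*}
    \dim V_r(e, d, x) \le \dim V_{r - 1}(e, d, x) + \dim V_r(e - r + 1, d - r, x + 2).
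  \end{equation*}
  Because $d$ is regular, neither $s - x$ nor $s + r$ lies in
  $\ZZ_{\le 0}$, so the induction hypothesis applies. It bounds the
  two summands by the numbers of non-admissible $\nu \in T_r(e)$ with
  $\nu_{r - 1} = 0$ and with $\nu_{r - 1} \ge 1$, respectively.
\end{proof}

\section{Independence of classes} \label{sec:indep}

Our goal here is to prove Theorems~\ref{thm:indep} and \ref{thm:det}.
We extend scalars to $\CC$, fix $k \ge 0$, and allow $g$ to be any
complex number. The form $\varphi$ is still defined by \eqref{eq:phi}.
Set
\begin{equation*}
  N = 2 - 2g, \qquad d = g - 2 - k,
\end{equation*}
so that
\begin{equation} \label{eq:balance}
  \frac N2 + d + k + 1 = 0.
\end{equation}

\subsection{Kappa polynomials as rational functions}

We identify $\Lambda$ with the ring of symmetric functions in
variables $z_1, z_2, \dotsc$ by setting $\kappa_j = -\sum_i z_i^j$.
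The usual expression of augmented monomial symmetric functions in
terms of power sums then reads, for $\mu$ of length $n$,
\begin{equation} \label{eq:monomial}
  K_\mu = (-1)^n \sum_{i_1, \dotsc, i_n \text{ distinct}}
  z_{i_1}^{\mu_1} \dotsm z_{i_n}^{\mu_n}.
\end{equation}

Let $P \in \Lambda$ and $r \ge 0$, and suppose for the moment that $N$
is an integer with $N \ge r$. We define a symmetric rational function
$P^{[r]}(a_1, \dotsc, a_r)$ by expanding $P(z_1, \dotsc, z_N)$ into
monomials and replacing
\begin{equation} \label{eq:replace}
  \prod_{i = 1}^N z_i^{j_i} \ \rightsquigarrow \ \prod_{i = 1}^N \frac 1{(a_i)_{j_i}},
  \qquad \text{where } a_{r + 1} = \dotsb = a_N = \frac 32.
\end{equation}
By \eqref{eq:monomial}, this gives
\begin{equation} \label{eq:transform}
  K_\mu^{[r]} = (-1)^n \sum_{J, \iota} (N - r)^{\underline{n - |J|}}
  \prod_{j \in J} \frac 1{(a_{\iota(j)})_{\mu_j}}
  \prod_{j \notin J} \frac 1{(3/2)_{\mu_j}},
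\end{equation}
where the sum is over subsets $J \subseteq \{1, \dotsc, n\}$ and
injections $\iota \colon J \to \{1, \dotsc, r\}$. The right hand side
is a polynomial in $N$, and we use it to define $P^{[r]}$ for all
$N \in \CC$. Comparing with \eqref{eq:phi}, we see that
$P^{[0]} = \varphi(P)$.

The second and third identities below are forms of the dilaton and
string equations. We write $e_i$ for the $i$-th standard basis vector.

\begin{lem} \label{lem:identities}
  Let $P \in \Lambda_k$ and $a = (a_1, \dotsc, a_r)$, and let $\mu$ be
  a partition of length $n$. Then
  \begin{gather}
    \varphi(PK_\mu) = \varphi(K_\mu) \,
    P^{[n]}\left(\mu_1 + \tfrac 32, \dotsc, \mu_n + \tfrac 32\right),
    \label{eq:values} \\
    P^{[r + 1]}\left(a, \tfrac 32\right) = P^{[r]}(a), \label{eq:dilaton}
  \end{gather}
  and
  \begin{multline} \label{eq:string}
    \frac{N - r}2 \, P^{[r + 1]}\left(a, \tfrac 12\right)
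    + \sum_{i = 1}^r (a_i - 1) P^{[r]}(a - e_i) \\
    = \Bigl(k + \frac{N - r}2 + \sum_{i = 1}^r (a_i - 1)\Bigr) P^{[r]}(a).
  \end{multline}
\end{lem}
\begin{proof}
  All three identities are polynomial in $N$. We may therefore assume
  that $N$ is a large integer and use \eqref{eq:replace}. Then
  \eqref{eq:dilaton} holds by definition.

  Since $P$ is symmetric, all summands of \eqref{eq:monomial}
  contribute equally to $\varphi(PK_\mu)$. Identity \eqref{eq:values}
  now follows from $(3/2)_{m + j} = (3/2)_m (m + 3/2)_j$.

  For \eqref{eq:string} we use that for all $j \ge 0$
  \begin{equation*}
    \frac{a - 1}{(a - 1)_j} = \frac{a - 1 + j}{(a)_j}.
  \end{equation*}
  Consequently, on functions of $N$ variables, the operator
  $f \mapsto \sum_{i = 1}^N (a_i - 1) f(a - e_i)$ multiplies each
  product $\prod 1/(a_i)_{j_i}$ with $\sum j_i = k$ by
  $k + \sum_{i = 1}^N (a_i - 1)$. Now set
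  $a_{r + 1} = \dotsb = a_N = \frac 32$. By symmetry, each of the last
  $N - r$ summands of the operator gives
  $\frac 12 P^{[r + 1]}(a, \frac 12)$.
\end{proof}

From now on we assume that $d$ is regular. By \eqref{eq:values}, the
pairing of $P \in \Lambda_k$ with classes of degree $d$ is given by
values of the functions
\begin{equation*}
  f_r(P) = P^{[r]}|_{H(r, s_r)}, \qquad s_r = \frac{3r}2 + d, \quad r \ge 1.
\end{equation*}
We have $s_r \notin \ZZ_{\le 0}$, and the membership property shows
that $f_r(P) \in F_r(k, s_r)$.

\begin{lem} \label{lem:walls}
  Let $P \in \Lambda_k$ and $r \ge 2$.
  \begin{enumerate}
  \item If $f_r(P) = 0$, then $f_{r - 1}(P) = 0$.
  \item If $f_{k + 2}(P) = 0$, then $P = 0$.
  \item If $f_{r - 1}(P) = 0$, then there is a function
    $h \in F_r(k - 2r + 2, s_r + 2r)$ such that
    \begin{equation} \label{eq:factor}
      f_r(P)(a) = h(a + 2) \prod_{i = 1}^r
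      \frac{(a_i - \frac 12)(a_i - \frac 32)}{a_i(a_i + 1)}.
    \end{equation}
  \end{enumerate}
\end{lem}
\begin{proof}
  By \eqref{eq:dilaton}, the restriction of $f_r(P)$ to
  $a_r = \frac 32$ is $f_{r - 1}(P)$. This gives (1).

  For (2), write
  $P^{[k + 2]} = \sum_j c_j \prod_{i = 1}^{k + 2} 1/(a_i)_{j_i}$. By
  \eqref{eq:transform}, if $\sum j_i = k$ then $c_j$ is the
  coefficient of $\prod z_i^{j_i}$ in $P$. On the hyperplane, fix
  general values of $a_1, \dotsc, a_k$ and let $a_{k + 1}$, and with
  it $a_{k + 2}$, tend to infinity. Only the summands with
  $j_{k + 1} = j_{k + 2} = 0$ survive. They are linearly independent
  functions of $a_1, \dotsc, a_k$, so their coefficients vanish. Hence
  $P(z_1, \dotsc, z_k) = 0$, and for a symmetric function of degree
  $k$ this means $P = 0$.

  In (3) we already know that $f_r(P)$ vanishes on $a_r = \frac 32$.
  To see that it also vanishes on $a_r = \frac 12$, we use
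  \eqref{eq:string} with $r - 1$ in place of $r$, on the locus
  \begin{equation*}
    a_1 + \dotsb + a_{r - 1} = s_r - \tfrac 12 = s_{r - 1} + 1.
  \end{equation*}
  There the factor on the right hand side equals $k + N/2 + d + 1$,
  which is zero by \eqref{eq:balance}. The points $a - e_i$ lie in
  $H(r - 1, s_{r - 1})$, so the sum on the left vanishes as well.
  Finally $N - r + 1 \neq 0$, because $N = -2(d + k + 1)$ is negative
  or not an integer. This proves the vanishing on $a_r = \frac 12$.

  We have $s_r = r/2 + (d + r)$ with $d + r$ regular. So
  Lemma~\ref{lem:division} with $x = \frac 12$ gives
  \begin{equation*}
    f_r(P)(a) = h_1(a + 1) \prod_{i = 1}^r \frac{a_i - \frac 12}{a_i},
    \qquad h_1 \in F_r(k - r + 1, s_r + r).
  \end{equation*}
  The product is finite and nonzero at a general point of
  $a_r = \frac 32$. (For $r = 2$ this point is
  $(\frac 32 + d, \frac 32)$.) Hence $h_1$ vanishes when its last
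  argument is $\frac 52$. As $s_r + r = 5r/2 + d$, we can apply
  Lemma~\ref{lem:division} to $h_1$ with $x = \frac 52$, and obtain
  \eqref{eq:factor}.
\end{proof}

\subsection{Counting solutions}

For a $d$-admissible $\nu \in \mathcal P_k$ of length $r - 1$, define
a linear form $E_\nu$ on $\Lambda_k$ by
\begin{equation*}
  E_\nu(P) = f_r(P)\left(q(\nu, d, \tfrac 32)\right)
  = P^{[r]}\left(d - |\nu| + \tfrac 32, \ \nu_1 + \tfrac 32, \dotsc,
    \nu_{r - 1} + \tfrac 32\right).
\end{equation*}

\begin{prop} \label{prop:main}
  If $d$ is regular, the forms $E_\nu$ for $d$-admissible
  $\nu \in \mathcal P_k$ are linearly independent.
\end{prop}
\begin{proof}
  Let $Z \subseteq \Lambda_k$ be their common kernel. Since
  $\dim \Lambda_k = |\mathcal P_k|$, we have to show that $\dim Z$ is
  at most the number of non-admissible elements of $\mathcal P_k$.

  For $r \ge 1$, let $Z_r = \{P \in Z : f_r(P) = 0\}$. The empty
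  partition is admissible and $E_\emptyset = f_1$, so $Z_1 = Z$. By
  Lemma~\ref{lem:walls} we have a filtration
  \begin{equation*}
    Z = Z_1 \supseteq Z_2 \supseteq \dotsb \supseteq Z_{k + 2} = 0,
  \end{equation*}
  and for $r \ge 2$ the map $P \mapsto h$ of \eqref{eq:factor} embeds
  $Z_{r - 1}/Z_r$ into $F_r(k - 2r + 2, s_r + 2r)$.

  The map $\nu \mapsto \nu^-$ is a bijection from the elements of
  $\mathcal P_k$ of length $r - 1$ to $T_r(k - 2r + 2)$. Let $\nu$ be
  a $d$-admissible element of this length, and let
  $P \in Z_{r - 1}$. Then $f_r(P)$ vanishes at $q(\nu, d, \frac 32)$.
  The coordinates of this point are at least $\frac 52$ or not in
  $\frac 12 \ZZ$, so the product in \eqref{eq:factor} is finite and
  nonzero there. By \eqref{eq:shift}, the function $h$ vanishes at
  \begin{equation*}
    q(\nu, d, \tfrac 32) + 2 = q(\nu^-, d - r, \tfrac 92).
  \end{equation*}
  Thus $Z_{r - 1}/Z_r$ embeds into $V_r(k - 2r + 2, d - r, \frac 92)$.
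  By Proposition~\ref{prop:interpolation}, its dimension is at most
  the number of non-admissible $\nu \in \mathcal P_k$ of length
  $r - 1$. Summing over $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
  For $d = 0$ the theorem says that $\varphi$ is nonzero on
  $\Lambda_{g - 2}$, which is clear from \eqref{eq:phi}. An integer
  $d \ge 1$ is regular, and by \eqref{eq:munu} the partitions in the
  theorem are the $\mu(\nu)$ for $d$-admissible
  $\nu \in \mathcal P_k$. By \eqref{eq:values},
  \begin{equation} \label{eq:E}
    \varphi(PK_{\mu(\nu)}) = \varphi(K_{\mu(\nu)}) \, E_\nu(P).
  \end{equation}
  Since $\varphi(K_{\mu(\nu)}) > 0$, the theorem follows from
  Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
  By \eqref{eq:E}, the entries of $A_k(g)$ are the $E_\nu(K_\lambda)$.
  By \eqref{eq:transform}, they are rational functions of $g$. Suppose
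  that $2g \notin \ZZ$, or that $2g \in \ZZ$ and $g \ge 3k$. In the
  second case $d \ge 2k - 2 > 0$, while $|\nu| + \nu_1 \le 2k - 2$ for
  all $\nu \in \mathcal P_k$. So in both cases $d$ is regular and all
  $\nu \in \mathcal P_k$ are admissible. The entries are then finite
  at $g$, and the determinant is nonzero by
  Proposition~\ref{prop:main}.
\end{proof}

\section{Bounds for the rank} \label{sec:bounds}

We now deduce Theorem~\ref{thm:bound}, using two lemmas from
Appendix~\ref{sec:partitions}. Let $n = g - 2$.

By Lemma~\ref{lem:durfee} we have $D(d, k) = D(k, d)$ and
$\sum_{k = 0}^n D(k, n - k) = \omega(n)$. Summing the inequality of
Theorem~\ref{thm:indep} over all degrees gives
\begin{equation*}
  b_g \ge \omega(g - 2),
\end{equation*}
which is the conjecture of Liu and Xu.

Next, let $k \le n$ and $m = g - 2k \ge 1$. The partitions of $k$ not
counted by $D(k, n - k)$ are those of rank at most $-m$. Conjugation
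changes the sign of the rank, so there are as many of them as there
are partitions of rank at least $m$. These two sets are disjoint, so
each has at most $p(k)/2$ elements. By Lemma~\ref{lem:dyson}, each
also has at most $p(k - m - 1) = p(3k - g - 1)$ elements. Hence
\begin{equation} \label{eq:lower}
  b_g^k \ge D(k, n - k) \ge \max\left(\frac{p(k)}2, \ p(k) - p(3k - g - 1)\right).
\end{equation}

In the other direction, $b_g^k$ is the rank of a matrix of size
$p(k) \times p(n - k)$. So $b_g^k \le p(k)$, and
\begin{equation*}
  b_g \le U(n) := \sum_{k = 0}^n p(\min(k, n - k)).
\end{equation*}
The second inequality in \eqref{eq:lower} and the symmetry of $D$ show
that $U(n) \le 2\omega(n)$.

Finally, the Hardy-Ramanujan formula
$p(k) \sim e^{\pi\sqrt{2k/3}}/(4\sqrt 3 \, k)$ gives upon summation
\begin{equation*}
  U(n) \sim 2 \sum_{k \le n/2} p(k) \sim \frac{e^{\pi\sqrt{n/3}}}{\pi\sqrt n}.
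\end{equation*}
The leading term of Andrews' asymptotic formula \cite{An66} is
\begin{equation*}
  \omega(n) \sim \frac{e^{\pi\sqrt{n/3}}}{4\sqrt n}.
\end{equation*}
So $U(n)/\omega(n)$ tends to $4/\pi$, and Theorem~\ref{thm:bound} is
proven.

\section{Sharpness} \label{sec:sharp}

Whenever $b_g = \omega(g - 2)$, and in particular for $g \le 17$, the
classes of Theorem~\ref{thm:indep} are a basis of the Gorenstein
quotient. In general they are not. For $g = 24$ the pairing between
degrees $10$ and $12$ has rank $36$ (see \cite{Pi26}). On the other
hand, seven of the $42$ partitions of $10$ have rank at most $-4$, so
$D(10, 12) = 35$.

Information can be lost at two places in the proof of
Proposition~\ref{prop:main}. A polynomial $P$ is tested only through
the first nonzero function $f_r(P)$, that is, against partitions of
one fixed length $r$. Among these, only the partitions with a
sufficiently large first part are used. The outcome is the bound
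$p(3k - g - 1)$ for the kernel of the pairing in degree $k$. To reach
the formula of Faber and Zagier, one would have to show that the
remaining partitions remove the parts $5, 8, 11, \dotsc$ from this
count. We do not know how to do this.

\appendix
\section{Partitions of large rank} \label{sec:partitions}

The first lemma is a Durfee square decomposition. Up to a change of
variables, the series in it is Andrews' rank generating function for
odd Durfee symbols \cite{An07}.

\begin{lem} \label{lem:durfee}
  We have
  \begin{equation*}
    \sum_{d, k \ge 0} D(d, k) u^d v^k
    = \sum_{n \ge 0} \frac{(uv)^{n^2 + n}}
    {\prod_{j = 0}^n (1 - u^{j + 1} v^j)(1 - u^j v^{j + 1})}.
  \end{equation*}
  In particular $D(d, k) = D(k, d)$ and
  $\sum_{d + k = n} D(d, k) = \omega(n)$.
\end{lem}
\begin{proof}
  Each partition $\mu$ can be written uniquely as
  $(\nu_1 + i, \nu_1, \nu_2, \dotsc)$ for a partition $\nu$ and an
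  integer $i \ge 0$. The empty partition corresponds to
  $\nu = \emptyset$ and $i = 0$. For $k \ge 0$, the condition
  $\rk(\mu) \ge |\mu| - k - 1$ is equivalent to
  $k \ge |\nu| + \ell(\nu)$. The left hand side is therefore
  \begin{equation*}
    \frac 1{(1 - u)(1 - v)} \sum_\nu (uv)^{|\nu|} u^{\nu_1} v^{\ell(\nu)}.
  \end{equation*}
  Suppose that the largest square in the diagram of $\nu$ has side
  length $n$. The square contributes $(uv)^{n^2 + n}$. Each column of
  height $j$ to its right contributes $u(uv)^j$, and each row of
  length $j$ below it contributes $v(uv)^j$, where $1 \le j \le n$.
  Summing over the numbers of such rows and columns gives the formula.
  It is symmetric in $u$ and $v$, and for $u = v = q$ it becomes the
  series defining the $\omega(n)$.
\end{proof}

The second lemma uses a map due to Dyson \cite{Dy69}.

\begin{lem} \label{lem:dyson}
  For $m \ge 1$, there are at most $p(k - m - 1)$ partitions of $k$ of
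  rank at least $m$.
\end{lem}
\begin{proof}
  Such a partition $\mu$ is nonempty. Send it to the partition with
  the parts $\mu_2 + 1, \dotsc, \mu_{\ell(\mu)} + 1$ and with
  $\rk(\mu) - m$ further parts equal to $1$. The image has size
  \begin{equation*}
    (k - \mu_1) + (\ell(\mu) - 1) + (\mu_1 - \ell(\mu) - m) = k - m - 1.
  \end{equation*}
  Its parts greater than $1$ determine $\mu_2, \mu_3, \dotsc$, and
  hence $\mu$. So the map is injective.
\end{proof}

\end{document}
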